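\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\spn}{\operatorname{span}}

\title{Nuclei, embeddings and exotic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~57R55, Secondary~57K41, 57R40}
\keywords{4-manifold; smooth structure; nucleus; knot surgery; embedding}

\begin{document}

\begin{abstract}
We give a short proof of Yasui's theorem that a 4-manifold, not necessarily closed or compact, has infinitely many smooth structures if it contains a nucleus and embeds in a closed 4-manifold with $b_2^+>1$ and non-zero Seiberg-Witten invariant. We distinguish the smooth structures by asking which knot surgeries of the nucleus embed in them. The proof needs no genus function, adjunction inequality or handle calculus.
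\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gompf~\cite{G1} showed that the nuclei of elliptic surfaces carry infinitely many smooth structures. Yasui~\cite{Y1} enlarged the class of nuclei (see Definition~\ref{def:nucleus}) and obtained the following general result, from which he derived exotic 4-manifolds with prescribed fundamental groups and with many prescribed boundaries. The purpose of this paper is to simplify its proof.

\begin{theorem}[{Yasui~\cite[Theorem~1.1]{Y1}}]\label{thm:main}
Let $Z$ be a closed connected oriented smooth $4$-manifold with $b_2^+(Z)>1$ and non-zero Seiberg-Witten invariant. If a connected oriented smooth $4$-manifold $X$ contains a nucleus and embeds smoothly in $Z$, then infinitely many pairwise non-diffeomorphic smooth $4$-manifolds are homeomorphic to $X$. No condition is imposed on the compactness or the boundary of $X$.
\end{theorem}

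The difficulty lies in the non-closed case, since a diffeomorphism between two modifications of $X$ need not extend to the corresponding modifications of $Z$. In \cite{Y1} this is overcome by a relative genus function, which is estimated through the adjunction inequality, including its version for surfaces of negative square. A second such function is needed when $H_2(X;\Z)/\mathrm{Tor}$ is not free. The manifolds are built by log transforms, and their intersection forms are computed by handle calculus. Later genus invariants, such as Gompf's genus-rank function~\cite{G2} and Yasui's adjunction $n$-genus~\cite{Y2}, are easier to handle, but are also estimated by adjunction inequalities. Etnyre, Min and Mukherjee~\cite{EMM} use relative Heegaard Floer invariants instead, for compact manifolds with connected boundary and under a different non-vanishing hypothesis.

Our argument runs as follows. Perform knot surgery with a knot $K$ in the nucleus $N$, obtaining $N_K\subset X_K\subset Z_K$. If $X_J$ is diffeomorphic to $X_K$, then $N_J$ embeds in the closed manifold $Z_K$. Undoing the surgery inside this copy of $N_J$ exhibits $Z_K$ as a knot surgery with the knot $J$, so the Alexander polynomial of $J$ is a factor of the Seiberg-Witten invariant of $Z_K$. For fixed $K$ this bounds the degree of that polynomial.

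We rely on two standard results, both also used in \cite{Y1}: the knot surgery formula for closed manifolds (Theorem~\ref{thm:formula}) and the Freedman-Boyer theorem (Theorem~\ref{thm:boyer}). The homology of $X$ never enters the proof, so closed, bounded and non-compact manifolds are treated together. Moreover, knot surgery works for every nucleus, whereas \cite{Y1} applies it only when the torus has simply connected complement. The conclusion is also slightly stronger: no member of our sequence embeds in an earlier one (Theorem~\ref{thm:precise}).

Several ingredients come from earlier work. Undoing a surgery inside a closed ambient manifold is a step in Yasui's proof that certain surgeries admit no Stein structure \cite[Section~10]{Y1}. Sunukjian~\cite{S} used factorizations of the Seiberg-Witten invariant to distinguish knot surgeries of closed manifolds. Distinguishing smooth structures by their compact submanifolds is familiar from exotic $\mathbb{R}^4$'s (cf.\ \cite[Section~9.4]{GS}). Our contribution is to observe that these ideas together prove Theorem~\ref{thm:main}.

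Section~\ref{sec:knot} reviews knot surgery, and Section~\ref{sec:nuclei} shows that it preserves the topological type of a nucleus. Section~\ref{sec:obstruction} gives the embedding obstruction, and Section~\ref{sec:exotic} deduces the theorem.

\section{Knot surgery and the Seiberg-Witten invariant}\label{sec:knot}

Homology has integer coefficients. Embeddings are smooth, and need not be proper or preserve orientations. We write $\nu(\cdot)$ for a closed tubular neighborhood.

\subsection{Knot surgery}
For a knot $K\subset S^3$, put $M_K=S^3-\Int\nu(K)$ and $P_K=S^1\times M_K$. Identify $\partial M_K$ with $S^1\times\partial D^2$ so that $S^1\times\{pt\}$ is a meridian of $K$ and $\{pt\}\times\partial D^2$ is a longitude. Then $\partial P_K=T^2\times\partial D^2$.

\begin{definition}[Fintushel-Stern~\cite{FS}]
Let $T$ be a torus in the interior of an oriented smooth 4-manifold $Y$, with a given identification $\nu(T)=T^2\times D^2$. The \textit{knot surgery} of $Y$ along $T$ is
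\[
Y_K=(Y-\Int\nu(T))\cup_{T^2\times\partial D^2}P_K,
\]
oriented by the first piece. We also write $[T]$ for the class of $T^2\times\{pt\}\subset\partial P_K$ in $H_2(Y_K)$.
\end{definition}

The following fact is well known (cf.\ \cite[Section~1]{FS}).

\begin{lemma}\label{lem:collapse}
If $Y$ is compact and connected, there is a map $f\colon Y_K\to Y$ which is the identity outside $P_K$ and induces isomorphisms of homology groups and of intersection forms. It satisfies $f_*[T]=[T]$.
\end{lemma}

\begin{proof}
The projection $\partial M_K\to S^1$ extends over $M_K$, because its class in $H^1(\partial M_K)$ is the restriction of a generator of $H^1(M_K)$. The projection $\partial M_K\to\partial D^2$ extends to a map $M_K\to D^2$, because $D^2$ is contractible. We obtain a map $c\colon M_K\to S^1\times D^2$ which is the identity on the boundary. It is a homology isomorphism, since $M_K$ is a homology circle whose $H_1$ is generated by the meridian.

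Let $f$ be $\mathrm{id}\times c$ on $P_K$ and the identity elsewhere. Then $f_*[T]=[T]$, and $f$ is a homology isomorphism by the Mayer-Vietoris sequence and the five lemma. As $f$ has degree one and is the identity on the boundary, $f^*$ is an isomorphism on $H^2(Y,\partial Y)$ preserving the cup product pairing.
\end{proof}

\subsection{The knot surgery formula}
Let $V$ be a closed connected oriented smooth 4-manifold with $b_2^+>1$. Its Seiberg-Witten invariant is a finitely supported function $sw_V\colon\mathrm{Spin}^c(V)\to\Z$. Choose a spin$^c$ structure $\mathfrak{s}_0$ and put
\[
\SW_V=\sum_{h\in H_2(V)}sw_V(\mathfrak{s}_0+PD(h))\,e^h\ \in\ \Z[H_2(V)].
\]
This element is well defined up to a factor $\pm e^h$, and $\doteq$ denotes equality up to such a factor. Let $\Delta_K(t)$ be the Alexander polynomial of $K$.

\begin{theorem}[Fintushel-Stern~\cite{FS}, Meng-Taubes~\cite{MT}, Taubes~\cite{T}]\label{thm:formula}
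Let $V$ be as above, and let $T\subset V$ be a torus with trivial normal bundle such that $[T]$ has infinite order. Identify $H_2(V_K)$ with $H_2(V)$ by $f_*$. Then, for every knot $K$,
\[
\SW_{V_K}\doteq\SW_V\cdot\Delta_K(e^{[T]}).
\]
\end{theorem}

\begin{remark}
In \cite{FS} the manifold is simply connected and $T$ lies in a cusp neighborhood. The general form combines two theorems, both restated in \cite[Section~3]{Ni}. Taubes' gluing theorem expresses the invariant of each spin$^c$ structure on $V_K$ as the convolution of the relative invariants of $V-\Int\nu(T)$ and $P_K$. The cohomology of $P_K$ is torsion free, and by Meng-Taubes its relative invariant is $\Delta_K(t)/(1-t)$ up to a unit, where $t=e^{[T]}$. The unknot gives back $V$.

Many authors, including Yasui \cite[Theorem~2.8]{Y1}, record spin$^c$ structures by their Chern classes, which replaces $[T]$ with $2[T]$ and may merge terms. Non-vanishing in that convention implies non-vanishing in ours, so Theorem~\ref{thm:main} is proved under either reading.
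\end{remark}

\section{Nuclei}\label{sec:nuclei}

A \textit{cusp neighborhood} is the total space of a torus fibration over a disk whose only singular fiber is a cusp. It is the 4-ball with a 2-handle attached along the $0$-framed right-handed trefoil, so it is simply connected (cf.\ \cite{GS}).

\begin{definition}[{\cite[Definition~3.2]{Y1}}]\label{def:nucleus}
A \textit{nucleus} $(N,T)$ consists of a compact connected oriented smooth 4-manifold $N$, whose boundary is non-empty and connected, and a torus $T\subset N$, subject to the conditions below. Here $E=N-\Int\nu(T)$.
\begin{itemize}
\item[(i)] $N$ is simply connected, and $H_2(N)\cong\Z^2$.
\item[(ii)] $N$ has a unimodular intersection form; thus $\partial N$ is a homology sphere.
\item[(iii)] $T$ is a regular fiber of a cusp neighborhood in $N$.
\item[(iv)] $\pi_1(E)$ is a finite cyclic group.
\item[(v)] $\pi_1(\partial\nu(T))$ maps onto $\pi_1(E)$.
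\end{itemize}
\end{definition}

From now on we fix a nucleus $(N,T)$. We take $\nu(T)=T^2\times D^2$ to be the part of the cusp neighborhood lying over a small disk of regular values, trivialized so that the tori $T^2\times\{pt\}$ are fibers. All knot surgeries use this identification. Let $\mu=\{pt\}\times\partial D^2$ be the meridian of $T$.

\begin{lemma}\label{lem:essential}
If $N$ is embedded in an oriented $4$-manifold $V$, then $[T]$ has infinite order in $H_2(V)$.
\end{lemma}

\begin{proof}
By (iv), $d\mu$ bounds a 2-chain in $E$ for some $d>0$. Capping it with $d$ copies of $\{pt\}\times D^2$ gives a 2-cycle in $N\subset V$ whose intersection number with $T$ is $\pm d\neq0$.
\end{proof}

\begin{theorem}[Freedman~\cite{F}, Boyer~\cite{B}]\label{thm:boyer}
Let $A$ and $B$ be compact simply connected oriented smooth $4$-manifolds with isomorphic intersection forms, each bounded by an integral homology $3$-sphere. Then every orientation preserving diffeomorphism $\partial A\to\partial B$ extends to a homeomorphism $A\to B$.
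\end{theorem}

\begin{proposition}\label{prop:homeo}
For every knot $K$, there is a homeomorphism $N_K\to N$ which is the identity on the boundary.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:collapse} and Theorem~\ref{thm:boyer}, it suffices to show that $N_K=E\cup P_K$ is simply connected.

A fiber $T'=T^2\times\{pt\}\subset\partial\nu(T)$ lies in a smaller cusp neighborhood contained in $E$. Hence every loop in $T'$ is null-homotopic in $E$. The group $\pi_1(P_K)=\Z\times\pi_1(M_K)$ is normally generated by the $S^1$ factor and a meridian of $K$, and both loops lie in $T'$. Therefore $\pi_1(P_K)$ maps trivially to $\pi_1(N_K)$. By van Kampen's theorem, $\pi_1(E)\to\pi_1(N_K)$ is then onto. It kills $\mu$, since $\mu\subset P_K$. But $\mu$ normally generates $\pi_1(E)$, because $\pi_1(N)=1$. Thus $\pi_1(N_K)=1$.
\end{proof}

\section{An embedding obstruction}\label{sec:obstruction}

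For a non-zero Laurent polynomial $p$, let $\spn p$ be the difference between its highest and lowest exponents. The span is additive under multiplication.

\begin{definition}
Let $W$ be a closed connected oriented smooth 4-manifold with $b_2^+>1$ and $\SW_W\neq0$. Its \textit{width} $w(W)$ is the largest integer $k\geq0$ such that $h-h'=k\tau$ for some $h,h'$ in the support of $\SW_W$ and some $\tau\in H_2(W)$ of infinite order.
\end{definition}

The width is finite. Indeed, there are only finitely many differences $h-h'$, and a non-zero element of the lattice $H_2(W)/\mathrm{Tor}$ is divisible by only finitely many integers. It is unaffected by multiplying $\SW_W$ by $\pm e^h$.

\begin{lemma}\label{lem:width}
In the situation of Theorem~\ref{thm:formula}, $\SW_{V_K}\neq0$ if and only if $\SW_V\neq0$. In this case $w(V_K)\geq\spn\Delta_K$.
\end{lemma}

\begin{proof}
If $\SW_V=0$, the formula gives $\SW_{V_K}=0$. Suppose $\SW_V\neq0$, and put $t=e^{[T]}$. Choose a coset $h+\Z[T]$ meeting the support of $\SW_V$. Since $[T]$ has infinite order, the part of $\SW_V$ on this coset is $e^hp(t)$ for a non-zero Laurent polynomial $p$. Multiplication by $\Delta_K(t)$ preserves each coset, so the part of $\SW_V\cdot\Delta_K(t)$ on this coset is $e^hp(t)\Delta_K(t)\neq0$. Its two extreme terms differ by $k[T]$, where $k=\spn p+\spn\Delta_K\geq\spn\Delta_K$.
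\end{proof}

The next proposition is the key step.

\begin{proposition}\label{prop:obstruction}
Let $W$ be a closed connected oriented smooth $4$-manifold with $b_2^+>1$ and $\SW_W\neq0$, and let $J$ be a knot. If $N_J$ embeds in $W$, then
\[
\spn\Delta_J\leq w(W).
\]
\end{proposition}

\begin{proof}
Regard $N_J=E\cup P_J$ as a submanifold of $W$, and put $T^2\times D^2$ back in place of $P_J$. This gives a closed connected manifold
\[
V=(W-\Int N_J)\cup_{\partial N}N,
\]
which we orient by its common part with $W$. By construction $V_J=W$. Lemma~\ref{lem:collapse} gives $b_2^+(V)=b_2^+(W)>1$, and Lemma~\ref{lem:essential} shows that $[T]$ has infinite order in $H_2(V)$. The claim now follows from Lemma~\ref{lem:width}.
\end{proof}

\section{Producing exotic smooth structures}\label{sec:exotic}

Theorem~\ref{thm:main} is contained in the following statement.

\begin{theorem}\label{thm:precise}
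Let $N\subset X\subset Z$ be as in Theorem~\ref{thm:main}. Then there are knots $K_1,K_2,\dots$ whose knot surgeries $X_n=X_{K_n}$ along $T$ have the following properties.
\\
$(1)$ Every $X_n$ is homeomorphic to $X$.
\\
$(2)$ If $m>n$, then $X_m$ does not embed in $X_n$. In particular, there is no diffeomorphism between them, whether orientation preserving or reversing.
\end{theorem}

\begin{proof}
For any knot $K$ we have $N_K\subset X_K\subset Z_K$. The homeomorphism of Proposition~\ref{prop:homeo}, extended by the identity, is a homeomorphism $X_K\to X$. This gives (1) for every choice of knots.

By Lemmas~\ref{lem:collapse}, \ref{lem:essential} and~\ref{lem:width}, each $Z_K$ has $b_2^+>1$ and $\SW_{Z_K}\neq0$, so $w(Z_K)$ is defined. Let $K_1$ be the unknot, and choose $K_2,K_3,\dots$ successively so that
\[
\spn\Delta_{K_m}>w(Z_{K_n})\qquad\text{for all $n<m$}.
\]
This is possible because the Alexander polynomial of the $(2,2k+1)$ torus knot has span $2k$. For $m>n$, Proposition~\ref{prop:obstruction} shows that $N_{K_m}$ does not embed in $Z_{K_n}$. Since $N_{K_m}\subset X_m$ and $X_n\subset Z_{K_n}$, this gives (2).
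\end{proof}

\subsection{Remarks}\leavevmode

(1) The knots can be chosen from any family whose Alexander polynomials have unbounded span.

(2) We did not use the rank of $H_2(N)$ or condition (v), and we used (iv) only for Lemma~\ref{lem:essential}. That lemma also holds whenever $[T]\neq0$ in $H_2(N)$, by unimodularity. Thus $N$ may be any compact simply connected smooth 4-manifold bounded by a homology sphere and containing a cusp neighborhood with homologically non-trivial fiber.

(3) The method of \cite{Y1} also shows that the genus functions of the exotic copies differ, which our argument does not address. Nor do we treat the variant for certain $Z$ with $b_2^+=1$, which is sketched there separately from the main theorem \cite[Remark~1.2]{Y1}.

\begin{thebibliography}{99}

\bibitem{B} S. Boyer, \textit{Simply-connected 4-manifolds with a given boundary}, Trans. Amer. Math. Soc. \textbf{298} (1986), 331--357.

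\bibitem{EMM} J. B. Etnyre, H. Min and A. Mukherjee, \textit{On 3-manifolds that are boundaries of exotic 4-manifolds}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:1901.07964.

\bibitem{FS} R. Fintushel and R. J. Stern, \textit{Knots, links, and 4-manifolds}, Invent. Math. \textbf{134} (1998), 363--400.

\bibitem{F} M. H. Freedman, \textit{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{G1} R. E. Gompf, \textit{Nuclei of elliptic surfaces}, Topology \textbf{30} (1991), 479--511.

\bibitem{G2} R. E. Gompf, \textit{Minimal genera of open 4-manifolds}, Geom. Topol. \textbf{21} (2017), 107--155.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \textit{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics \textbf{20}, Amer. Math. Soc., 1999.

\bibitem{MT} G. Meng and C. H. Taubes, \textit{\underline{SW} = Milnor torsion}, Math. Res. Lett. \textbf{3} (1996), 661--674.

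\bibitem{Ni} Y. Ni, \textit{Fintushel--Stern knot surgery in torus bundles}, J. Topol. \textbf{10} (2017); arXiv:1510.07715.

\bibitem{S} N. Sunukjian, \textit{A note on knot surgery}, J. Knot Theory Ramifications \textbf{24} (2015); arXiv:1310.1842.

\bibitem{T} C. H. Taubes, \textit{The Seiberg--Witten invariants and 4-manifolds with essential tori}, Geom. Topol. \textbf{5} (2001), 441--519.

\bibitem{Y1} K. Yasui, \textit{Nuclei and exotic 4-manifolds}, arXiv:1111.0620.

\bibitem{Y2} K. Yasui, \textit{Nonexistence of twists and surgeries generating exotic 4-manifolds}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1610.04033.

\end{thebibliography}

\end{document}
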